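\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\bp}{{\bf P}}
\newcommand{\be}{{\bf E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\proof}{\noindent{\bf Proof:} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\centerline{\Large\bf NEAREST NEIGHBOR RANDOM WALK}
\medskip
\centerline{\Large\bf AND BESSEL PROCESS: OPTIMAL RATES}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textit{Abstract:} Cs\'aki, F\"oldes and R\'ev\'esz coupled a
transient Bessel process with a nearest neighbor random walk with error
$O(n^{1/4+\varepsilon})$. We obtain the optimal error $O(\log n)$, under a
sharp square summability condition on the transition probabilities. For walks
whose drift at $R$ is within $O(R^{-2})$ of the Bessel drift, the same rate
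holds in every dimension $d\geq1$. It fails for every $d<1$, where we prove a
polynomial lower bound. For larger perturbations of the drift and $d>1$, the
attainable rates are described by an integral test.

\section{Introduction}

A nearest neighbor (NN) random walk is a Markov chain $X_0=0,X_1,X_2,\ldots$
on the non-negative integers with
$$
E_i:=\bp(X_{n+1}=i+1\mid X_n=i)=1-\bp(X_{n+1}=i-1\mid X_n=i)=1/2+p_i,
$$
where $p_0=1/2$ and $-1/2<p_i\leq1/2$. Let $Y(t)$, $t\geq0$, be the Bessel
process of order $\nu>-1$, started at $0$ and instantaneously reflected there
if $\nu<0$. Put
$$
B=2\nu+1,\qquad d=2\nu+2,\qquad \epsilon_R=p_R-\frac{B}{4R}.
$$
Thus $Y$ has dimension $d$ and drift $B/(2x)$, and it is transient exactly
when $\nu>0$. A {\it coupling} is a construction of two processes on one
probability space. A coupling of $X$ and $Y$ {\it has error} $O(r(n))$ if
$X_n-Y(n)=O(r(n))$ a.s. We ask how small the error can be.

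The two processes were first linked by Lamperti.

\smallskip\noindent{\bf Theorem A:} (\cite{LA}) {\it If $|p_i|<1/2$ for
$i\geq1$ and $\epsilon_R=o(1/R)$, then $X_{[nt]}/\sqrt n$ converges weakly to
$Y(t)$.}

\smallskip
Cs\'aki, F\"oldes and R\'ev\'esz gave an almost sure version in the transient
case. They treated the walk obtained by observing $Y$ at its successive
passages through the integers, for which $\epsilon_R=O(R^{-2})$, and then
compared it with other walks. Their Theorems 1.1 and 1.3 give the following.

\smallskip\noindent{\bf Theorem B:} (\cite{CFR}) {\it Let $\nu>0$,
$p_R\geq0$ and $\epsilon_R=O(R^{-\gamma})$ with $1<\gamma\leq2$. Then there is
a coupling with error $O(n^{1/4+\varepsilon}+(n\log\log n)^{1-\gamma/2})$ for
every $\varepsilon>0$.}

\smallskip
We know of no published improvement of this rate. Alexander \cite{AL} used
related couplings to prove local limit theorems in the recurrent case. The
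couplings of Markov chains with diffusions in Konakov, Kucher and Mammen
\cite{KKM} need bounded coefficients and steps with densities, so they do not
apply here. The natural benchmark is the theorem of Koml\'os, Major and
Tusn\'ady.

\smallskip\noindent{\bf Theorem C:} (\cite{KMT}) {\it The partial sums of
i.i.d.\ variables with mean $0$, variance $1$ and a moment generating function
finite near $0$ can be coupled with a Wiener process with error $O(\log n)$.}

\smallskip
Our first result attains this rate. Each of its two cases covers all the walks
with $\nu>0$ and $\epsilon_R=O(R^{-2})$, and case (a) covers all the walks of
Theorem B.

\begin{theorem}
Assume that either
\begin{itemize}
\item[\rm(a)] $\nu>0$ and $\sum_R R\,\epsilon_R^2<\infty$, or
\item[\rm(b)] $\nu\geq-1/2$ and $\epsilon_R=O(R^{-2})$.
\end{itemize}
Then there is a coupling such that
$$
X_n-Y(n)=O(\log n)\qquad{\rm a.s.}
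$$
Every coupling satisfies $\limsup_{n\to\infty}|X_n-Y(n)|/\log n\geq1/4$ a.s.
\end{theorem}

To describe larger perturbations, let $g:[1,\infty)\to[1,\infty)$ be
non-decreasing, with $g(x)/x$ non-increasing and tending to $0$. Let
$H:[t_0,\infty)\to[1,\infty)$ be non-decreasing, with $H(t)/\sqrt t$
non-increasing and at most $1/2$. Assume that $r(t):=g(H(t))\geq\log t$, and
put
$$
I=\int_{t_0}^\infty t^{-d/2}\int_{H(t)}^{\sqrt t}x^{d-5}g^2(x)\,dx\,dt .
$$

\begin{theorem}
Let $\nu>-1/2$ and $\epsilon_R=O(g(R)/R^2)$.
\begin{itemize}
\item[\rm(i)] There is a coupling with error $O(\log n+g(\sqrt n))$.
\item[\rm(ii)] If $I<\infty$, there is a coupling with error $O(r(n))$.
\item[\rm(iii)] Suppose that $I=\infty$ and that, for $\sigma=1$ or
$\sigma=-1$,
\begin{equation}\label{sign}
\liminf_{R\to\infty}\sigma R^2\epsilon_R/g(R)>0 .
\end{equation}
Then every coupling satisfies $\limsup_{n\to\infty}|X_n-Y(n)|/r(n)>0$ a.s.
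\end{itemize}
\end{theorem}

For $\nu>0$ and perturbations of the size and sign allowed in (iii), this
yields a dichotomy. Either the series in Theorem 1.1(a) converges, or no error
$O(n^{1/2-\varepsilon})$ is attainable. For $\nu=0$ and
$\epsilon_R\sim R^{-\gamma}$, $\gamma>1$, the logarithmic rate is attainable
exactly when $\gamma>4/3$.

The range of $\nu$ in Theorem 1.1(b) cannot be enlarged. Let $-1<\nu<-1/2$,
$\epsilon_R=O(R^{-2})$ and $|p_i|<1/2$ for $i\geq1$. The reversible measure of
$X$ satisfies $\pi_{j+1}/\pi_j=E_j/(1-E_{j+1})=1+B/j+O(j^{-2})$, so we can
normalize it by $\pi_j=j^B(1+O(1/j))$. Since $B<0$, the limit
$$
m=\lim_{R\to\infty}\Big(\sum_{j=0}^{R-1}\pi_j-\frac{R^d}{d}\Big)
$$
exists. If $p_2,p_3,\ldots$ are fixed, then so are $\pi_2,\pi_3,\ldots$, while
$\pi_0+\pi_1=\pi_2(1-E_2)(2-E_1)/E_1$ is strictly monotone in $p_1$. Hence
$m=0$ for at most one value of $p_1$.

\begin{theorem}
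Let $-1<\nu<-1/2$ and let $X$ be as above, with $m\neq0$. Then every coupling
satisfies
$$
\limsup_{n\to\infty}\frac{|X_n-Y(n)|}{n^{(1-d)/(2+d)}}>0\qquad{\rm a.s.}
$$
\end{theorem}

We do not prove a matching upper bound, and the optimal rate for $d<1$ remains
open.

Section 2 collects the tools. Theorems 1.1, 1.2 and 1.3 are proved in
Sections 3, 4 and 5. In Section 6 we derive the consequences of the integral
test mentioned above.

\section{Preliminaries}

The letters $c,C,C_1,\ldots$ stand for positive constants, which may be random
in almost sure estimates. We write $u\asymp v$ if $cv\leq u\leq Cv$. Two
couplings with a common marginal can be joined on one space, and we do so
without comment. The generator of $X$ is
$$
\cL f(x)=E_x(f(x+1)-f(x))-(1-E_x)(f(x)-f(x-1)).
$$
As $E_0=1$ and $E_x>0$, the values of $\cL f$ can be prescribed freely, and
they determine the increments of $f$ recursively.

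We use standard facts on Bessel processes from \cite[Chapter XI]{RY} and
\cite{BS}. Given a Wiener process $W$, the process $Y^2$ is the unique strong
solution of $Y^2(t)=2\int_0^tY\,dW+td$. The process $V=Y-W$ has derivative
$B/(2Y)$ wherever $Y>0$. It is non-decreasing if $B\geq0$, and
$V(t)=\int_0^tB/(2Y(s))\,ds$ if $B>0$.

\begin{lemma}
Almost surely, as $N\to\infty$, uniformly for $0\leq s\leq t\leq N+1$,
\begin{align}
|W(t)-W(s)|&\leq(t-s)/8+O(\log N),\label{modW}\\
|Y(t)-Y(s)|&=O(\sqrt{\log N})\qquad\text{if }t-s\leq1,\label{modY}\\
V(t)-V(s)&\leq(t-s)/4+O(\log N)\qquad\text{if }B>0.\label{modV}
\end{align}
\end{lemma}

\proof Gaussian tails and the Borel--Cantelli lemma give
$W(t)-W(s)=O(\sqrt{(t-s+1)\log N})$, which implies (\ref{modW}). The drift is
at most $|B|/2$ in absolute value while $Y\geq1$. So on a unit interval the
oscillation of $Y$ exceeds that of $W$ by at most $1+|B|/2$, which gives
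(\ref{modY}). If $Y>2B$ on $[s,t]$, then (\ref{modV}) is clear. Otherwise let
$u$ be the last time in $[s,t]$ with $Y(u)\leq2B$. Then
$V(t)-V(u)\leq(t-u)/4$ and $V(u)-V(s)\leq2B+|W(u)-W(s)|$, and (\ref{modW})
applies. $\Box$

\smallskip
The next two results concern probability measures $P,\tilde P$ on the space of
integer sequences, with its natural filtration $({\cal F}_n)$.

\smallskip\noindent{\bf Theorem D:} (Kabanov, Liptser and Shiryaev \cite{KLS};
see \cite[VII.6]{SH}) {\it Suppose that $\tilde P$ has a density $z_n$ with
respect to $P$ on each ${\cal F}_n$. If
$\sum_n\big(1-\be_P(\sqrt{z_{n+1}/z_n}\mid{\cal F}_n)\big)<\infty$
$\tilde P$-a.s., then $\tilde P\ll P$.}

\smallskip\noindent{\bf Theorem E:} (Goldstein \cite{GO}) {\it If $P$ and
$\tilde P$ agree on the tail $\sigma$-field, then they have a coupling in which
the two sequences a.s.\ coincide from some index on.}

\begin{lemma}
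Let $X$ be an NN random walk with $p_R\to0$. Let $\tilde X$ start at $0$ and,
when at $x$ at time $n$, step up with probability $1/2+\tilde p(n,x)$ and down
otherwise. Suppose that $\tilde p(n,x)=1/2$ whenever $p_x=1/2$, and that
$$
\sum_n\big(\tilde p(n,\tilde X_n)-p_{\tilde X_n}\big)^2<\infty\qquad{\rm a.s.}
$$
Then there is a coupling in which a.s.\ $X_n=\tilde X_n$ for all large $n$.
\end{lemma}

\proof The values $p_x\neq1/2$ are bounded away from $\pm1/2$. So the terms of
the series in Theorem D are at most
$C(\tilde p(n,\tilde X_n)-p_{\tilde X_n})^2$, and the law of $\tilde X$ is
absolutely continuous with respect to that of $X$. By Theorem E it suffices to
show that $X$ has a trivial tail $\sigma$-field.

Run independent copies of $X$ from points $x<y$ of equal parity. Let $T_R,T'_R$
be their hitting times of $R$, which are finite for $R\geq y$. Then
$$
T_R-T'_R=T_y+\sum_{j=y}^{R-1}\big((T_{j+1}-T_j)-(T'_{j+1}-T'_j)\big).
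$$
The summands are independent, symmetric and integer valued. The $j$-th is
non-zero with probability at least $2E_j(1-E_j)\to1/2$, so the series diverges
a.s. The partial sums of a divergent series of independent symmetric variables
are a.s.\ unbounded in both directions. Hence $T_R<T'_R$ for some $R$, and by
parity the two copies meet. Consequently, for a tail event $A$, the probability
$\bp(A\mid X_0,\ldots,X_n)=\bp(A\mid X_n)$ is non-random. L\'evy's zero-one law
gives $\bp(A)\in\{0,1\}$. $\Box$

\smallskip
In particular, the difference estimated in Theorem 1.3 of \cite{CFR} can be
made to vanish eventually.

\begin{lemma}
Let $X,X'$ be NN random walks with $Rp'_R\to B/4>1/4$ and
$\sum_RR(p_R-p'_R)^2<\infty$. Then there is a coupling in which a.s.\
$X_n=X'_n$ for all large $n$.
\end{lemma}

\proof Take $x_0$ such that $p_x,p'_x<1/2$ for $x>x_0$. Let $\tilde X$ be the NN
random walk with $\tilde p_x=1/2$ for $x\leq x_0$ and $\tilde p_x=p'_x$ for
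$x>x_0$. Fix $B'\in(1,B)$. The expected number of visits of $\tilde X$ to
$R\geq1$ is the reciprocal of the escape probability, namely
$$
\frac1{1/2+\tilde p_R}\sum_{j\geq R}\ \prod_{i=R+1}^j
\frac{1/2-\tilde p_i}{1/2+\tilde p_i}\leq C\sum_{j\geq R}(R/j)^{B'}=O(R).
$$
So the series in Lemma 2.2 has finite expectation, both for the pair
$(X,\tilde X)$ and for the pair $(X',\tilde X)$. $\Box$

\smallskip
For $g,H$ as in Theorem 1.2, set $H(t)=H(t_0)$ for $t<t_0$, and put
$$
w(t,y)=g^2(z)/z^4,\qquad\text{where }z=\max(y,H(t)).
$$
This function is bounded and non-increasing in both variables. Note also that
$H(t)\to\infty$, that $r(t)=o(H(t))$, and that $g(z')\asymp g(z)$ when
$z'\asymp z$.

\begin{lemma}
The integral $\int_0^\infty w(t,Y(t))\,dt$ is a.s.\ finite if $I<\infty$, and
a.s.\ infinite if $I=\infty$.
\end{lemma}

\proof Let $J_T=\int_0^Tw(t,Y(t))\,dt$. The density of $Y(t)$ is
$ct^{-d/2}y^{d-1}e^{-y^2/2t}$. By the monotonicity of $w$,
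$$
\be\,w(t,Y(t))\asymp t^{-d/2}\int_0^{\sqrt t}y^{d-1}w(t,y)\,dy .
$$
For $t\geq t_0$ the contribution of $[0,H(t)]$ is at most a constant times that
of $[H(t),2H(t)]$. So $\be J_\infty<\infty$ if and only if $I<\infty$, which
proves the first claim.

The Bessel process is stochastically increasing in its starting point. Together
with the Markov property and the monotonicity of $w$, this gives
$\be J_T^2\leq2(\be J_T)^2$. By the Paley--Zygmund inequality,
$\bp(J_T\geq\be J_T/2)\geq1/8$. Thus if $I=\infty$, the tail event
$\{J_\infty=\infty\}$ has positive probability. Since $tY(1/t)$ has the same law
as $Y$ (see \cite{SW}), Blumenthal's law shows that this probability is $1$.
$\Box$

\section{Proof of Theorem 1.1}

We begin with one convenient walk for each $B\geq0$. Put $b(0)=1$ and
$b(x)=B/(B+2x)$ for $x>0$, and let $Z$ be the NN random walk with
$p_x=b(x)/2$.

\begin{lemma}
There is a coupling of $Z$ and $Y$ with error $O(\log n)$.
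\end{lemma}

We view $Z$ as a simple symmetric walk interrupted by forced upward steps, as
in the alarm construction of \cite{AL}. We then apply Theorem C to each of the
two sources of randomness on its own clock, an idea that Kurtz \cite{KU} used
for density dependent chains. The monotonicity of the drift will keep the
clocks of $Z$ and $Y$ together.

\smallskip
\proof If $B=0$, take absolute values in Theorem C. Let $B>0$. Let $S(j)$ be a
simple symmetric walk, and let $G(j)$ be the partial sums of independent
exponential variables with mean $1$. By Theorem C we may take independent pairs
$(S,W_1)$ and $(G,W_2)$, with $W_1,W_2$ Wiener processes, such that a.s.
$$
S(j)=W_1(j)+O(\log j),\qquad G(j)=\Gamma(j)+O(\log j),\qquad
\text{where }\Gamma(j):=j-W_2(j).
$$
Write $L=\log N$. The estimates below hold a.s.\ for large $N$, uniformly over
indices up to $N$.

\smallskip\noindent{\it The walk.} Put $A_0=\Lambda_0=0$ and define recursively
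\begin{align*}
Z_n&=S(n-A_n)+A_n,\\
\Lambda_{n+1}&=\min\big\{\Lambda_n+\log(1+B/(2Z_n)),\ G(A_n+1)\big\},\\
A_{n+1}&=A_n+{\bf 1}\{\Lambda_{n+1}=G(A_n+1)\},
\end{align*}
where the logarithm is $\infty$ if $Z_n=0$. Given the past,
$G(A_n+1)-\Lambda_n$ is exponential with mean $1$. So with probability $b(Z_n)$
the counter $A$ increases and $Z$ steps up. Otherwise $Z$ uses the next step of
$S$. Thus $Z$ has the required law. Since $G(A_n)\leq\Lambda_n<G(A_n+1)$, we
have
\begin{equation}\label{walk}
Z_n=W_1(n-A_n)+A_n+O(L),\qquad\Lambda_n=\Gamma(A_n)+O(L).
\end{equation}
Moreover, for $j<n\leq N$,
\begin{equation}\label{haz}
\sum_{k=j}^{n-1}\frac{B}{2(Z_k+B)}-4L\ \leq\ \Lambda_n-\Lambda_j\ \leq\
\sum_{k=j}^{n-1}\frac{B}{2Z_k}.
\end{equation}
The upper bound is immediate. For the lower one, put $b=b(Z_k)$. The
conditional expectation of $e^{-(\Lambda_{k+1}-\Lambda_k)}$ given the past is
$$
1-b+\frac{b^2}2\leq\exp\Big(-\frac b{1+b}\Big)
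=\exp\Big(-\frac B{2(Z_k+B)}\Big).
$$
By Markov's inequality each pair $j<n$ violates the lower bound with
probability at most $N^{-4}$, and the Borel--Cantelli lemma applies.

\smallskip\noindent{\it The Bessel process.} We build $W$ from unit pieces of
$W_1$ and $W_2$. Suppose that $W$, and hence $Y$ and $V$, are defined on $[0,n]$
using the first $A'_n$ pieces of $W_2$ and the first $n-A'_n$ pieces of $W_1$.
Put
$$
Q_n=V(n)-\Gamma(A'_n).
$$
On $[n,n+1]$ let $W$ follow the increments of the next unused piece of $W_2$ if
$Q_n>0$, and of $W_1$ otherwise. The choice depends only on the pieces already
used. So $W$ is a Wiener process, $Y$ is a Bessel process, and
$W(n)=W_1(n-A'_n)+W_2(A'_n)$.

We shall use the following observation, which is proved by considering the last
index before $n$ at which $u_k\leq K$.
\begin{itemize}
\item[$(*)$] Let $K\geq0$, $u_0=0$ and $u_{k+1}-u_k\leq K$ for $k<N$. Suppose
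that $u_n-u_j\leq K$ whenever $j<n\leq N$ and $u_j,\ldots,u_{n-1}>K$. Then
$u_n\leq3K$ for all $n\leq N$.
\end{itemize}
By Lemma 2.1 the increments of $Q$ are $O(L)$. If $Q_k\leq0$, then
$Q_{k+1}\geq Q_k$. If $Q_j,\ldots,Q_{n-1}>0$, then $A'_n-A'_j=n-j$, and
(\ref{modW}), (\ref{modV}) give
$$
Q_n-Q_j\leq\tfrac14(n-j)-\tfrac78(n-j)+O(L)\leq O(L).
$$
Applying $(*)$ to $Q$ and $-Q$, we get $Q_n=O(L)$. Therefore
\begin{equation}\label{bes}
Y(n)=W_1(n-A'_n)+A'_n+O(L),\qquad V(n)=\Gamma(A'_n)+O(L).
\end{equation}

\smallskip\noindent{\it Comparison.} Let $\Delta_n=A_n-A'_n$ and
$D_n=\Lambda_n-V(n)$. By (\ref{walk}), (\ref{bes}) and Lemma 2.1, the increments
of $D$ are $O(L)$, and for $n\leq t\leq n+1$
\begin{equation}\label{cmp}
|D_n-\Delta_n|\leq\frac{|\Delta_n|}8+O(L),\qquad
|Z_n-Y(t)-\Delta_n|\leq\frac{|\Delta_n|}8+O(L).
\end{equation}
Take $C$ large. If $D_k>CL$, then (\ref{cmp}) gives $Y\leq Z_k$ on $[k,k+1]$, so
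$D_{k+1}\leq D_k$ by (\ref{haz}). If $D_k<-CL$ for all $j\leq k<n$, then
$Y\geq Z_k+B$ on each of these intervals $[k,k+1]$, so $D_n-D_j\geq-4L$ by
(\ref{haz}). Now $(*)$ gives $D_n=O(L)$. By (\ref{cmp}) it follows that
$\Delta_n=O(L)$, and then that $Z_n-Y(n)=O(L)$. $\Box$

\smallskip
Case (a) of the theorem follows from Lemma 3.1 and Lemma 2.3 with $X'=Z$.

For case (b) we use the monotone coupling of \cite[Section 5]{CFR}. At each step
one uniform variable is drawn, and each chain steps up if this variable is below
its own probability of stepping up. Near the origin we need a correction. By the
recursion for $\cL$, the solution of $\cL f=c_0>0$ has positive increments
proportional to $c_0$. Hence:
\begin{itemize}
\item[$(**)$] Any $f$ on $\{x_0,x_0+1,\ldots\}$ with $f(x_0+1)>f(x_0)$ has an
extension for which $\cL f$ equals a constant $c_0>0$ on $\{0,\ldots,x_0\}$.
\end{itemize}
The next lemma includes a truncation that is needed in Section 4.

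\begin{lemma}
Let $B>0$ and $\epsilon_R=O(g(R)/R^2)$, and let $H(n)\in[1,\infty]$ be any
non-decreasing sequence. For a sufficiently large $x_0$, let $\tilde X$ be the
chain with $\tilde p(n,x)=p_x$ for $x\leq\max(x_0,H(n))$ and
$\tilde p(n,x)=b(x)/2$ otherwise. In the monotone coupling,
$$
\tilde X_n-Z_n=O\big(\log n+g(\min(H(n),\sqrt n))\big)\qquad{\rm a.s.}
$$
\end{lemma}

\proof Fix $N$ and put $\rho=g(\min(H(N),\sqrt N))$. Constants will not depend
on $N$. We have $|2p_x-b(x)|\leq Cg(x)/x^2$, and $g(x)/x^2$ is decreasing. So
for $n\leq N$ and $x>x_0$,
$$
|2\tilde p(n,x)-b(x)|\leq C\min(g(x),\rho)/x^2+C\rho/N .
$$
Also $|b(x\pm u)-b(x)|\geq cu/x^2$ for $x\geq1$ and $0\leq u\leq x$. We use this
with $u=C_1\min(g(x),\rho)$ and $C_1=C/c$, taking $x_0$ so large that
$C_1g(x)\leq x$ for $x>x_0$. Since $b$ is decreasing, we conclude: if
$\tilde X_n>x_0$ and $|\tilde X_n-Z_n|\geq C_1\rho$, then the two chains step
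away from each other with conditional probability at most $C\rho/N$.

Extend $f(x)=x$, $x\geq x_0$, by $(**)$. Let $D_n$ denote either
$\tilde X_n-Z_n$ or $Z_n-f(\tilde X_n)$. Both have bounded increments. Suppose
that $D_n>C_2\rho$, with $C_2$ large. If $\tilde X_n>x_0$, then $D$ increases
with probability at most $C\rho/N$. The case $\tilde X_n\leq x_0$ occurs only
for the second choice of $D$, and then the increment has conditional mean
$b(Z_n)-c_0\leq-c_0/2$. So for a small fixed $\theta>0$, whatever the value of
$D_n$,
$$
\be(e^{\theta D_{n+1}}\mid\text{past})\leq(1+C\rho/N)e^{\theta D_n}+e^{C\rho},
\qquad n<N.
$$
Iterating, we get $\be e^{\theta D_N}\leq Ne^{C\rho}$. By Markov's inequality
and the Borel--Cantelli lemma, $D_N\leq C(\rho+\log N)$ for all large $N$ a.s.
As $f(x)-x$ is bounded, the lemma follows. $\Box$

\smallskip
For $B>0$, case (b) follows from Lemmas 3.1 and 3.2 with $g\equiv1$ and
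$H\equiv\infty$. For $B=0$ it follows from Lemma 3.1 and the next lemma.

\begin{lemma}
If $B=0$ and $p_R=O(R^{-2})$, then $X_n-Z_n=O(\log n)$ a.s.\ in the monotone
coupling.
\end{lemma}

\proof Let $\xi_n=1$ if the uniform variable of step $n$ is below $1/2$, and
$\xi_n=-1$ otherwise. Then $Z_{n+1}-Z_n\geq\xi_n$, with equality if $Z_n>0$. Put
$f_\pm(x)=x\pm K\log x$ for $x\geq x_0$. Choose $K$ and then $x_0$ so large that
$\pm\cL f_\pm(x)\leq-x^{-2}$ for $x>x_0$, and $f_-(x_0+1)>f_-(x_0)$. Extend
$f_+$ by the constant $f_+(x_0)$ and $f_-$ by $(**)$.

The sequences $D^\pm_n=\pm(f_\pm(X_n)-Z_n)$ have bounded increments. For a large
constant $C_1$, $D_n^+>C_1$ implies $X_n>x_0$, and $D_n^->C_1$ implies $Z_n>0$.
So when $D^\pm_n>C_1$, its increment is at most
$$
\eta=\pm\big(f_\pm(X_{n+1})-f_\pm(X_n)-\xi_n\big).
$$
This variable is bounded, its conditional mean is at most $-c(1+X_n)^{-2}$, and
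its conditional second moment is at most $C(1+X_n)^{-2}$. Hence
$\be(e^{\theta\eta}\mid\text{past})\leq1$ for a small fixed $\theta>0$. It
follows that $\be e^{\theta D^\pm_N}\leq CN$, and so $D_N^\pm\leq C\log N$ for
large $N$ a.s. Finally $f_\pm(X_N)=X_N+O(\log N)$, because $X_N\leq N$. $\Box$

\smallskip
The lower bound is the classical Erd\H os--R\'enyi argument. Let
$k=[\frac12\log N]$ and $0<\varepsilon<1/2$. Each of the $[N/k]$ consecutive
increments of $W$ of length $k$ exceeds $(1-\varepsilon)\log N$ with probability
$N^{-(1-\varepsilon)^2+o(1)}$. By independence, a.s.\ for all large $N$ one of
them does. On that interval $Y$ increases at least as much, since $V$ is
non-decreasing, while $X$ increases by at most $k$. Therefore
$2\max_{n\leq N}|X_n-Y(n)|\geq(1/2-\varepsilon)\log N$. This completes the proof
of Theorem 1.1. $\Box$

\section{Proof of Theorem 1.2}

Part (i) follows from Lemmas 3.1 and 3.2 with $H\equiv\infty$.

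For (ii), the same lemmas with the given $H$ couple $\tilde X$ and $Y$ with error
$O(r(n))$, which is $o(H(n))$. By (\ref{modY}), a.s.\ for large $n$,
$$
\big(\tilde p(n,\tilde X_n)-p_{\tilde X_n}\big)^2\leq Cw(n,\tilde X_n)
\leq C_1\int_n^{n+1}w(t,Y(t))\,dt .
$$
This is summable by Lemma 2.4. So Lemma 2.2 allows us to replace $\tilde X$ by
$X$.

For (iii), we evaluate a test function along both processes and show that a
small error would force $\sum_nw(n,X_n)$ to converge.

We have $\cL(x^2)=d+4x\epsilon_x$ for $x\geq1$. Choose $x_0$ so that $p_x\geq0$
and $\sigma\epsilon_x\geq cg(x)/x^2$ for $x>x_0$. Define $q$ by $q(0)=0$ and
$\cL q=d+\mu$, where $\mu(x)=\sigma$ for $x\leq x_0$ and $\mu(x)=4x\epsilon_x$
for $x>x_0$. Beyond $x_0$, each increment of $q(x)-x^2$ is the previous one
multiplied by $(1-E_x)/E_x\leq1$. So these increments are bounded. Also
\begin{equation}\label{mu}
\sigma\mu(x)\geq cg(z)/z\qquad\text{for all }z\geq\max(x,1).
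\end{equation}

Let $v(s)=g(\sqrt s)s^{-3/2}$, and let $\chi$ be a smooth probability density
supported in $[1,2]$. Define $\Psi$ on $[1,\infty)$ by $\Psi(1)=0$ and
$\Psi'(s)=s^{-1}\int v(y)\chi(y/s)\,dy$. For $s\asymp z^2$,
\begin{equation}\label{psi}
\Psi'(s)\asymp g(z)z^{-3},\qquad\Psi''(s)=O(g(z)z^{-5}),\qquad
\Psi'''(s)=O(g(z)z^{-7}).
\end{equation}
Put
\begin{gather*}
z_n=\max(X_n,H(n)),\qquad w_n=w(n,X_n),\qquad s_n=q(X_n)+H^2(n),\\
h_n=H^2(n+1)-H^2(n),\qquad F_n(s,y)=(d+h_n)\Psi'(s)+2y^2\Psi''(s).
\end{gather*}
From some non-random $n_0$ on, we have $0\leq h_n\leq1$ and
$1\leq s_n\asymp z_n^2$. The increment $s_{n+1}-s_n$ equals $\pm2X_n+O(1)$ and
has conditional mean $d+h_n+\mu(X_n)$. Taylor's formula and (\ref{psi}) give
\begin{equation}\label{tx}
\Psi(s_N)-\Psi(s_{n_0})=M_N+\sum_{n=n_0}^{N-1}
\Big(F_n(s_n,X_n)+\mu(X_n)\Psi'(s_n)+O(g(z_n)z_n^{-4})\Big).
\end{equation}
Here $M$ is a martingale in the filtration of $X$, and its increments have
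conditional variances $O(w_n)$. The $O$-term in (\ref{tx}) is $o(w_n)$, because
$g(z_n)\geq r(n)\to\infty$. By (\ref{mu}) and (\ref{psi}),
\begin{equation}\label{signal}
\sigma\mu(X_n)\Psi'(s_n)\geq cw_n .
\end{equation}

Next let $\bar s(t)=Y^2(t)+H^2(n)+(t-n)h_n$ for $n\leq t\leq n+1$. By It\^o's
formula,
\begin{equation}\label{ty}
\Psi(\bar s(N))-\Psi(\bar s(n_0))=\bar M(N)+
\sum_{n=n_0}^{N-1}\int_n^{n+1}F_n(\bar s(t),Y(t))\,dt ,
\end{equation}
where $\bar M$ is a continuous martingale in the filtration of $Y$, with
$d\langle\bar M\rangle=4Y^2\Psi'(\bar s)^2dt$.

Now take any coupling, and work on the event $\Omega_0=\{X_n-Y(n)=o(r(n))\}$. By
(\ref{modY}) and $\log n\leq r(n)\leq g(z_n)$, we have $Y(t)-X_n=o(g(z_n))$
uniformly for $n\leq t\leq n+1$. So both $Y^2(t)-X_n^2$ and $\bar s(t)-s_n$ are
$o(z_ng(z_n))$. By (\ref{psi}),
$$
F_n(\bar s(t),Y(t))-F_n(s_n,X_n)=o(w_n),\qquad
\Psi(\bar s(N))-\Psi(s_N)\to0,
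$$
and $\langle\bar M\rangle$ grows by $O(w_n)$ on $[n,n+1]$.

Let $\Sigma_N=\sum_{n=n_0}^{N-1}w_n$. A square integrable martingale converges
a.s.\ where its predictable variation stays bounded, and is of smaller order
than that variation elsewhere. Applied to each process in its own filtration,
this shows that $M_N$ and $\bar M(N)$ are $O(1)+o(\Sigma_N)$ a.s.\ on
$\Omega_0$. Subtracting (\ref{ty}) from (\ref{tx}) and using (\ref{signal}), we
obtain
$$
c\Sigma_N\leq O(1)+o(\Sigma_N).
$$
Thus $\sum_nw_n<\infty$, and hence $\int_0^\infty w(t,Y(t))\,dt<\infty$, a.s.\
on $\Omega_0$. By Lemma 2.4, $\bp(\Omega_0)=0$. $\Box$

\section{Proof of Theorem 1.3}

The constant $m$ measures an excess of time spent by the walk near the origin.
We show that it can be detected from the waiting times for visits to an interval
$[0,\rho]$. These times are monotone in $\rho$, so they can be compared under
any coupling with error at most $\rho$.

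Put $a=-\nu\in(1/2,1)$, so that $B=1-2a$ and $d=2-2a$. Both processes are
recurrent. Killed at $0$, they have Green functions
\begin{equation}\label{green}
\pi_j\sum_{i<\min(x,j)}\frac1{\pi_iE_i}\leq C\pi_j\min(x,j)^{2a}
\qquad\text{and}\qquad a^{-1}y^B\min(x,y)^{2a}.
\end{equation}
Let $\rho\geq0$ be an integer, $0<\lambda<1$, and let $T$ be the entrance time
of $[0,\rho]$. Write $\varphi^X(x)$ and $\varphi^Y(x)$ for
$\be_xe^{-\lambda T}$, computed for the respective process started at $x$. Put
$$
M^X(\lambda,\rho)=\sum_{j\geq0}\pi_j\varphi^X(j),\qquad
M^Y(\lambda,\rho)=\int_0^\infty y^B\varphi^Y(y)\,dy .
$$

\begin{lemma}
There is a constant $\kappa>0$ such that, if $\lambda\to0$ and
$\rho^{2a}\lambda^{2a-1}\to0$, then
$$
M^Y(\lambda,\rho)=\kappa\lambda^{-d/2}+o(1),\qquad
M^X(\lambda,\rho)=\kappa\lambda^{-d/2}+m+o(1).
$$
\end{lemma}

\proof Let $T_0$ be the hitting time of $0$ by $Y$. Then
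$k(y):=\be_ye^{-T_0}=cy^aK_a(\sqrt2\,y)$, where $K_a$ is the modified Bessel
function. The expansions of $K_a$ give $1-k(y)\sim c_1y^{2a}$ as $y\to0$, and
$|k^{(i)}(y)|\leq Cy^{2a-i}e^{-y}$ for $y>0$ and $1\leq i\leq4$. They also give
$k(y)\leq Cy^{2a-4}e^{-y}$. The function $f(y)=k(y\sqrt\lambda)$ solves
$\frac12f''+\frac B{2y}f'=\lambda f$, and
$$
f\leq\varphi^Y=\min(1,f/f(\rho))\leq f/f(\rho),\qquad
1-f(\rho)=O(\rho^{2a}\lambda^a)=o(\lambda^{d/2}).
$$
This proves the first claim, with $\kappa=\int_0^\infty y^Bk(y)\,dy$.

Let $u=\cL f-(e^\lambda-1)f$. Then
$$
|u(j)|\leq C\lambda^aj^{2a-3}e^{-j\sqrt\lambda},\qquad j\geq1 .
$$
For $j\geq2$ this follows from Taylor's formula, the equation for $f$ and
$\epsilon_j=O(j^{-2})$. For $j=1$ it follows from $1-f(2)=O(\lambda^a)$. For
$x,j>\rho$ put
$G_\lambda(x,j)=\be_x\sum_{n<T}e^{-\lambda(n+1)}{\bf 1}\{X_n=j\}$. By optional
stopping,
$$
f(\rho)\big(\varphi^X(x)-\varphi^Y(x)\big)=\sum_{j>\rho}G_\lambda(x,j)u(j).
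$$
We have $G_\lambda(x,j)\leq Cj$ by (\ref{green}), and
$\sum_jj^{2a-2}e^{-j\sqrt\lambda}=O(\lambda^{1/2-a})$. Hence
$\varphi^X-\varphi^Y=O(\sqrt\lambda)$ uniformly, and so
$1-\varphi^X(j)\leq C(\lambda^aj^{2a}+\sqrt\lambda)$. By reversibility,
$$
\sum_{x>\rho}\pi_xG_\lambda(x,j)=\pi_j\sum_{x>\rho}G_\lambda(j,x)
\leq\pi_j(1-\varphi^X(j))/\lambda .
$$
Therefore
$$
\sum_x\pi_x|\varphi^X(x)-\varphi^Y(x)|\leq C\lambda^{a-1}\sum_{j\geq1}
j^{-2}(\lambda^aj^{2a}+\sqrt\lambda)e^{-j\sqrt\lambda}
=O(\lambda^{a-1/2})\to0 .
$$
Finally, the numbers $\delta_j=\pi_j-\int_j^{j+1}y^Bdy$ are absolutely summable
with sum $m$, and
$$
\sum_j\pi_j\varphi^Y(j)-M^Y(\lambda,\rho)=\sum_j\delta_j\varphi^Y(j)
+\sum_j\int_j^{j+1}y^B\big(\varphi^Y(j)-\varphi^Y(y)\big)dy .
$$
Since $\varphi^Y\to1$ pointwise, the first sum on the right tends to $m$. The
second is non-negative and at most
$C\sum_j(1+j)^B(\varphi^Y(j)-\varphi^Y(j+1))$. This tends to $0$, because $B<0$
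and the differences are non-negative, sum to $1$ and individually tend to $0$.
$\Box$

\smallskip
Cut $X$ into i.i.d.\ cycles at its visits to $0$. Cut $Y$ into i.i.d.\ cycles,
each running from $0$ to the first visit of $1$ and then back to $0$. The mean
occupation measures of a cycle are $\pi_j/\pi_0$ and $a^{-1}y^Bdy$. Let
$\ell^X_N$ and $\ell^Y_N$ be the numbers of cycles begun before time $N$,
divided by $\pi_0$ and $a$ respectively.

In both cases the length $\tau$ of a cycle satisfies
$1-\be e^{-\lambda\tau}\sim c\lambda^a$ as $\lambda\to0$. For $X$ this holds
because the left side equals $(1-e^{-\lambda})M^X(\lambda,0)/\pi_0$. For $Y$ it
follows from the expansion of $k$, since the hitting time of $1$ has finite
mean. So $\tau$ is in the normal domain of attraction of a positive $a$-stable
law. Consequently
\begin{equation}\label{ml}
\ell^X_N/N^a\text{ and }\ell^Y_N/N^a
\text{ each converge in law to a variable in }(0,\infty).
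\end{equation}

For either process, let $\theta_\rho(t)\geq0$ be the waiting time from $t$ until
the process is in $[0,\rho]$. Put
$$
\Phi^X(\lambda,\rho)=\sum_{n<N}e^{-\lambda\theta^X_\rho(n)},\qquad
\Phi^Y(\lambda,\rho)=\int_0^Ne^{-\lambda\theta^Y_\rho(t)}dt .
$$
We write $o_P$ and $O_P$ for estimates in probability.

\begin{lemma}
Let $\lambda=\lambda_N\to0$ and $\rho=\rho_N\geq1$ satisfy
\begin{equation}\label{par}
\rho^{2a}\lambda^{2a-1}\to0,\qquad\lambda^{-1-d/2}=o(N^a).
\end{equation}
Then
$$
\Phi^X(\lambda,\rho)=(\kappa\lambda^{-d/2}+m)\ell^X_N+o_P(N^a),\qquad
\Phi^Y(\lambda,\rho)=\kappa\lambda^{-d/2}\ell^Y_N+o_P(N^a).
$$
\end{lemma}

\proof We treat both processes together, reading integrals as sums for $X$. Since
cycles end at $0$, their contributions are i.i.d.\ copies of
$\zeta=\int_0^\tau e^{-\lambda\theta_\rho(t)}dt$. By the Markov property,
$\be\zeta$ equals $M^X(\lambda,\rho)/\pi_0$ or $M^Y(\lambda,\rho)/a$. In
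particular $\be\zeta=O(\lambda^{-d/2})=o(N^a)$. Next,
$$
\zeta^2\leq2\int_0^\tau e^{-\lambda\theta_\rho(t)}
\int_t^\tau e^{-\lambda\theta_\rho(s)}\,ds\,dt .
$$
Split the inner integral at the stopping time $t+\theta_\rho(t)$. The first part
is at most $1/\lambda$. At that time the process is in $[0,\rho]$. So by
(\ref{green}) the second part has conditional mean at most
$C(1+\rho^{2a}\lambda^{-d/2})=O(1/\lambda)$, where the term $1$ accounts for a
possible initial passage to level $1$. Hence
$\be\zeta^2=O(\lambda^{-1-d/2})=o(N^a)$.

By Kolmogorov's inequality, for each fixed $K$ the centered partial sums of the
first $KN^a$ contributions are uniformly $o_P(N^a)$. The variable $\Phi$ lies
between the sum over all cycles begun before $N$ and the same sum without its
last term. Now (\ref{ml}) and Lemma 5.1 give the result. $\Box$

\smallskip
Put $\alpha=(1-d)/(2+d)$, and suppose that in some coupling
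$X_n-Y(n)=o(n^\alpha)$ with positive probability. By (\ref{modY}) and Egorov's
theorem, there are an event $\Omega_1$ of positive probability and non-random
positive integers $\rho=\rho_N=o(N^\alpha)$ such that, for all large $N$,
$$
\sup_{t\leq2N}|Y(t)-X_{[t]}|\leq\rho\qquad\text{on }\Omega_1 .
$$
Take $\lambda=\omega_NN^{-(2-d)/(2+d)}$. Then
$$
\rho^{2a}\lambda^{2a-1}=(\rho/N^\alpha)^{2-d}\omega_N^{1-d},\qquad
\lambda^{-1-d/2}=\omega_N^{-1-d/2}N^a .
$$
So (\ref{par}) holds if $\omega_N\to\infty$ slowly enough.

Let $n<N$ and $n\leq t<n+1$. On $\Omega_1$ we have
$\theta^X_{2\rho}(n)\leq\theta^Y_\rho(t)+1$ if $\theta^Y_\rho(t)\leq N$, and
$\theta^Y_{3\rho}(t)\leq\theta^X_{2\rho}(n)$ if $\theta^X_{2\rho}(n)\leq N$.
Hence on $\Omega_1$
$$
e^{-\lambda}\Phi^Y(\lambda,\rho)-Ne^{-\lambda N}\leq\Phi^X(\lambda,2\rho)
\leq\Phi^Y(\lambda,3\rho)+Ne^{-\lambda N}.
$$
Here $Ne^{-\lambda N}\to0$ and
$\lambda\Phi^Y(\lambda,\rho)=O_P(\lambda^aN^a)$. By Lemma 5.2,
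$$
\kappa\lambda^{-d/2}(\ell^X_N-\ell^Y_N)+m\ell^X_N=o_P(N^a)
\qquad\text{on }\Omega_1 .
$$
The same relation holds with $2\lambda$ in place of $\lambda$. Eliminating
$\ell^X_N-\ell^Y_N$ between the two gives $(2^{d/2}-1)m\ell^X_N=o_P(N^a)$ on
$\Omega_1$. As $m\neq0$, this contradicts (\ref{ml}). Theorem 1.3 is proved.
$\Box$

\section{Exact rates}

We first show that the series in Theorem 1.1(a) is the right one.

\begin{corollary}
Let $\nu>0$ and $\epsilon_R=O(g(R)/R^2)$, and assume {\rm(\ref{sign})}. A
coupling with error $O(\log n)$ exists if and only if
$\sum_RR\epsilon_R^2<\infty$. If the series diverges, then for no
$\varepsilon>0$ is there a coupling with error $O(n^{1/2-\varepsilon})$.
\end{corollary}

\proof Sufficiency is Theorem 1.1(a). Suppose that the series diverges, and let
$0<\varepsilon<1/2$. By Lemma 2.3, adding $\sigma R^{-1-\varepsilon}$ to $p_R$
for large $R$ does not change the attainable rates. So we may replace $g(x)$ by
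$g(x)+x^{1-\varepsilon}$. Take $H(t)=\sqrt t/2$. Then
$r(t)\geq ct^{(1-\varepsilon)/2}$ and
$I\geq c\int_{t_0}^\infty g^2(\sqrt t)t^{-2}dt=\infty$, so Theorem 1.2(iii)
applies. $\Box$

\smallskip
For example, let $\nu>0$ and $\epsilon_R\sim R^{-1}(\log R)^{-\delta}$. The
optimal error has order $\log n$ if $\delta>1/2$. By parts (i) and (iii) of
Theorem 1.2, it has order $\sqrt n(\log n)^{-\delta}$ if $0<\delta\leq1/2$.

For $\nu\leq0$ intermediate rates appear.

\begin{corollary}
Let $-1/2<\nu\leq0$ and $\epsilon_R\sim\pm cR^{-\gamma}$ with $1<\gamma<2$. Put
$\beta=(2-\gamma)/(2\gamma-d)$.
\begin{itemize}
\item If $\nu<0$, a coupling with error $O(n^{|\nu|\beta}(\log n)^\delta)$ exists
if and only if $\delta>\beta$.
\item If $\nu=0$, a coupling with error $O((\log n)^\delta)$ exists if and only
if $\delta>\beta$ and $\delta\geq1$. In particular, $O(\log n)$ is attainable if
and only if $\gamma>4/3$.
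\end{itemize}
\end{corollary}

\proof The proof of the lower bound in Theorem 1.1 applies to every NN random
walk, so for $\nu=0$ we may assume $\delta\geq1$. Take $g(x)=x^{2-\gamma}$ and
$H=r^{1/(2-\gamma)}$. Then $I$ is finite exactly when
$\int^\infty t^{-1-\nu}r(t)^{-1/\beta}dt$ is. If $\delta>\beta$, apply Theorem
1.2(ii) with $r(t)=t^{|\nu|\beta}(\log t)^\delta$. If $\delta\leq\beta$, apply
Theorem 1.2(iii) with $r(t)=t^{|\nu|\beta}(\log t\,\log\log t)^\beta$. In both
cases the conditions on $H$ hold for large $t_0$. $\Box$

\end{document}
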